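# Motion of vortices in trapped Bose–Einstein condensates from arbitrary initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a closed equation of motion for quantised vortices in a two-dimensional Gross–Pitaevskii condensate held in a trap of general shape. The velocity is given by a point-vortex Hamiltonian with no fitted parameters. For singly quantised vortices the error is a power of the ratio $\varepsilon$ of healing length to trap size. Apart from a logarithmic energy bound, the only requirement on the state is that it evolves slowly, in mean square, compared with sound. Any damping of size $\varepsilon^\kappa$, $0<\kappa<2$, enforces this condition. The equation then holds for every initial state within the energy bound and on all time intervals, through vortex collisions, annihilation and splitting. We also obtain the velocity of multiply quantised vortices and tight clusters.

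## I. Introduction

Point-vortex models replace a superfluid wavefunction by a list of positions and charges. They are widely used to interpret experiments on trapped condensates, although the density there is far from uniform and the initial state usually contains sound.

Groszek, Paganin, Helmerson and Simula [1] examined this reduction. Their starting point, found also in Refs. [2–4], is an exact formula for the velocity of a zero of the wavefunction in terms of the phase and density gradients at that zero. The formula is not closed, since these gradients must be read off from the solution. Reference [1] closed it in a harmonic trap by fitting two parameters to simulations, and concluded that an accurate point-vortex treatment of general traps is out of reach. It also reported that its derivation gives the wrong velocity for multiply quantised vortices.

Rigorous results are more restrictive. Jerrard and Smets [5] obtained the leading logarithmic drift in a trap. They require unit charges and well-prepared data, meaning data with almost the least energy compatible with their vortices. Their result ends at the first collision, and interactions between vortices fall within its error.

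Here we derive a closed law that includes the interactions and all other terms of order one, with no assumption on the preparation, charges or separations of the vortices. In place of such assumptions we use one adiabaticity condition, which vanishingly weak damping guarantees.

Section II states the result and Sec. III proves it. Section IV extracts the velocities of isolated vortices and clusters. We compare with earlier work in Sec. V and discuss limitations in Sec. VI.

## II. The vortex velocity in a trapped condensate

### A. The model

We measure lengths in units of the trap size $R_0$, times in $2mR_0^2/\hbar$ and densities in $\mu/g$. Set $\xi=\hbar/\sqrt{2m\mu}$, $\varepsilon=\xi/R_0$ and $L=\log(1/\varepsilon)$. The Gross–Pitaevskii equation (GPE) with the usual damping $\gamma\ge0$ [6] reads

$$
(\gamma-i)\,\partial_t\psi=\Delta\psi+\varepsilon^{-2}(P-|\psi|^2)\psi,\qquad P=1-V/\mu. \tag{1}
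$$

We assume that $P$ is smooth on $\mathbb R^2$ and is below a negative constant outside a compact set. The region $\Omega=\{P>0\}$ is connected and simply connected, with $\nabla P\ne0$ on $\partial\Omega$. This includes both potentials used in Ref. [1], and no symmetry is required.

With the Thomas–Fermi density $\rho=P_+$, the energy is

$$
E=\int\frac{|\nabla\psi|^2}{2}+\frac{(|\psi|^2-\rho)^2}{4\varepsilon^2}+\frac{P_-|\psi|^2}{2\varepsilon^2}.
$$

Write $N(t)=\|\partial_t\psi\|_2$. We consider solutions that are smooth for $t>0$ and satisfy

$$
E(t)+\gamma\int_0^tN^2\,dt'\le E(0)\le ML, \tag{2}
$$

for a fixed but arbitrary $M$. This allows any bounded number of imprinted vortices, together with sound of comparable energy.

We use $(u,v)=\mathrm{Re}(\bar uv)$, $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The current is $J=(i\psi,\nabla\psi)$. In $\Omega$ we put $w=\psi/\sqrt\rho$ and $j=(iw,\nabla w)=J/\rho$. Vortices are tracked through the moments of the vorticity,

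$$
\Gamma_\varphi(t)=\frac1{2\pi}\int\varphi\,\mathrm{curl}\,j,\qquad \varphi\in C_c^\infty(\Omega).
$$

### B. The point-vortex Hamiltonian

Let $G$ be the symmetric Green function defined by $-\mathrm{div}(\rho^{-1}\nabla_xG)=2\pi\delta_a$, with $G=0$ on $\partial\Omega$. Write

$$
G(x,a)=\sqrt{\rho(x)\rho(a)}\,\big[-\log|x-a|+h(x,a)\big]. \tag{3}
$$

The bracket is the Green function of $-\Delta+\sqrt\rho\,\Delta\rho^{-1/2}$, so $\Delta_xh$ is locally in every $L^p$, $p<\infty$. Hence $h$ is symmetric and $C^1$, and $\nabla_xh$ is locally Hölder continuous with exponent $1/2$.

Suppose that $\mathrm{div}(\rho^{-1}\nabla\chi)=0$ near $\partial\Omega$, that $\chi=0$ on $\partial\Omega$, and that $\int|\nabla\chi|^2/\rho\le C$ there. For large $A$, the function $\rho^2-A\rho^3$ is a positive supersolution near $\partial\Omega$. Comparison, followed by interior estimates on discs of radius proportional to $\rho$, gives

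$$
|\chi|\le C\rho^2,\qquad|\nabla\chi|\le C\rho. \tag{4}
$$

The flow of a unit vortex at $a$ is $v_a=-\rho^{-1}\nabla^\perp G(\cdot,a)$. By (4) and symmetry, $v_a$ and its gradient are $O(\rho(a)^2)$ on compact subsets of $\Omega$ at a fixed distance from $a$.

Let $f(r)e^{i\theta}$ be the unit vortex solution of $\Delta u+(1-|u|^2)u=0$. Its profile has $f'>0$ and $f\sim f'(0)r$ at the origin, while $1-f^2\sim r^{-2}$ and $f'\sim r^{-3}$ at infinity [7]. Its energy in a disc of radius $R$ is $\pi(\log R+\mathcal C_*)+O(R^{-2})$, where $\mathcal C_*\approx\log1.464$ [8].

For vortices of charges $s_k$ at points $a_k$, with core constants $\mathcal C_k$, define

$$
H=\sum_ks_k^2\rho(a_k)\Big[\log\frac{\sqrt{\rho(a_k)}}{\varepsilon}+\mathcal C_k+h(a_k,a_k)\Big]+\sum_{k\ne l}s_ks_lG(a_k,a_l). \tag{5}
$$

We write $\nabla_kH$ for the gradient in $a_k$ at fixed core constants.

### C. The equation of motion

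**Theorem.** *Fix the trap, $M$, a number $0<\beta\le1/9$ and a compact set $K\subset\Omega$. There are $\alpha>0$ and $C$ such that the following holds for small $\varepsilon$. Let $\psi$ satisfy (1) and (2), and let $I$ be a time interval of length at most one on which*

$$
\gamma\le\varepsilon^{9\beta},\qquad \varepsilon^2\int_I\|\partial_t\psi\|_2^2\,dt\le\varepsilon^{9\beta}. \tag{6}
$$

*Then there is a set $T\subset I$ with $|I\setminus T|\le C\varepsilon^\alpha$. At each $t\in T$ there are finitely many zeros $a_k\in\Omega$ of $\psi$, integers $s_k\neq0$ and constants $\mathcal C_k$ with these properties.*

*(i) At most $C$ of the $a_k$ lie in $K$, and these have $|s_k|\le C$. Every zero of $\psi$ in $K$ is within $\varepsilon^{1/2}$ of some $a_k$.*

*(ii) If $|s_k|=1$, then $\mathcal C_k=\mathcal C_*$. Otherwise $|\mathcal C_k|\le CL^{1-\alpha}$.*

*(iii) For every smooth $\varphi$ supported in $K$,*

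$$
\Big|\Gamma_\varphi-\sum_ks_k\varphi(a_k)\Big|+\Big|\frac{d\Gamma_\varphi}{dt}-\sum_k\frac{\nabla^\perp\varphi(a_k)\cdot\nabla_kH}{\rho(a_k)}\Big|\le C\varepsilon^\alpha\|\varphi\|_{C^3}. \tag{7}
$$

*The remaining times satisfy $\int_{I\setminus T}|d\Gamma_\varphi/dt|\,dt\le C\varepsilon^\alpha\|\varphi\|_{C^3}$.*

Equation (7) is the weak form of the point-vortex system

$$
s_k\,\rho(a_k)\,\dot a_k=-\nabla_k^\perp H. \tag{8}
$$

Unlike (8), it remains meaningful when vortices merge, split or leave the cloud. The speed of sound is of order $1/\varepsilon$, so (6) asks that $\psi$ change little during one crossing of the trap by sound. The undamped case $\gamma=0$ is included.

**Corollary.** *Let $\gamma=\varepsilon^\kappa$ with $0<\kappa<2$. Then the conclusions hold for every solution satisfying (2), on every time interval of unit length, with the same constants.*

Indeed, (2) gives $\varepsilon^2\int_0^\infty N^2\,dt\le ML\varepsilon^{2-\kappa}$, so (6) holds whenever $9\beta<\min(\kappa,2-\kappa)$.

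## III. Derivation of the equation of motion

We show that at most times the condensate is almost incompressible and each core is almost stationary on its own scale. This determines the stress tensor, and hence the velocity.

The constants $c>0$ and $C$ depend only on the trap, $M$, $\beta$ and $K$, and may change from line to line. Powers of $L$ are absorbed in $\varepsilon^c$. We may assume that $K=\{\rho\ge\rho_1\}$.

### A. Selecting the slow times

Set $q=(|\psi|^2-\rho)/2$, $g=(i\psi,\partial_t\psi)$ and $F=\mathrm{div}\,J$. By (2) and the Sobolev inequality,

$$
\|\psi\|_{H^1}\le C\sqrt L,\qquad\|q\|_2\le C\varepsilon\sqrt L,\qquad\|q\|_r\le C_rL\quad(2\le r<\infty).
$$

By interpolation we can fix $p<2$ so close to $2$ that $\|q\|_{p'}\le\varepsilon^{1-\beta}$, where $p'$ is the dual exponent. Also $\|g\|_p\le C\sqrt L\,N$.

Equation (1) and the definition of $J$ give

$$
F=\gamma g-\partial_tq,\qquad \partial_tF=\Delta g+2\,\mathrm{div}(i\partial_t\psi,\nabla\psi).
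$$

With $\Lambda=(1-\Delta)^{-1}$, it follows that

$$
\|F\|_{H^{-1}}^2=\gamma\langle g,\Lambda F\rangle-\frac{d}{dt}\langle q,\Lambda F\rangle+\langle q,\Lambda\partial_tF\rangle .
$$

The operator $\Lambda\Delta$ is bounded on $L^p$, and $\Lambda\,\mathrm{div}$ maps $L^1$ to $L^p$. Thus $\|\Lambda F\|_p\le C\sqrt L$ and $\|\Lambda\partial_tF\|_p\le C\sqrt L\,N$. Since $L^p\subset H^{-1}$, integration in time with (2) and (6) yields

$$
\int_I\|F\|^2_{H^{-1}}\le C\varepsilon^{1-\beta}\sqrt L\Big(1+\int_IN\Big)+CL\gamma^2\int_IN^2\le C\varepsilon^{3\beta}.
$$

Define $T$ as the set of times at which

$$
\varepsilon N\le\varepsilon^\beta,\qquad\gamma N\le\varepsilon^\beta,\qquad\|\mathrm{div}\,J\|_{H^{-1}}\le\varepsilon^\beta. \tag{9}
$$

Chebyshev's inequality gives $|I\setminus T|\le C\varepsilon^\beta$. Until Sec. III E we fix $t\in T$.

### B. Locating the cores

**Pointwise bounds.** In the variable $x/\varepsilon$, Eq. (1) becomes $\Delta\psi+(P-|\psi|^2)\psi=\eta_0$ with $\|\eta_0\|_2\le2\varepsilon^\beta$. By Kato's inequality, $z=(|\psi|-\sqrt{1+\max P})_+$ satisfies $(1-\Delta)z\le|\eta_0|$, so $z$ is bounded. Local $H^2$ estimates then give, in the original variable and for $x\in\Omega$, $|x'-x|\le\varepsilon$,

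$$
\|\psi\|_\infty\le C,\qquad|\psi(x)-\psi(x')|\le C\Big|\frac{x-x'}{\varepsilon}\Big|^{1/2},\qquad\int_{B(x,\varepsilon)}|\nabla\psi|^2\le C. \tag{10}
$$

Put $W=(1-|w|^2)^2/4\varepsilon^2$. The equation for $w$ is

$$
\mathcal A:=\mathrm{div}(\rho\nabla w)+\varepsilon^{-2}\rho^2(1-|w|^2)w=(\gamma-i)\rho\,\partial_tw-(\sqrt\rho\,\Delta\sqrt\rho)\,w. \tag{11}
$$

On $\{\rho\ge\rho_1/8\}$ we have $\int(|\nabla w|^2+W)\le CL$ and $\|\mathcal A\|_2\le C\varepsilon^{\beta-1}$.

**Core variables.** Around a point $a$ with $\rho(a)\ge\rho_1/4$, set $u(y)=w(a+\varepsilon y/\sqrt{\rho(a)})$. Freezing $\rho$ in (11) gives

$$
\Delta u+(1-|u|^2)u=\eta,\qquad\|\eta\|_{L^2(B_R)}\le C(\varepsilon^\beta+\varepsilon R\sqrt L)\le C\varepsilon^\beta
$$

for $1\le R\le\varepsilon^{-\beta/4}$. Let

$$
W_u=\tfrac14(1-|u|^2)^2,\qquad e_u=\tfrac12|\nabla u|^2+W_u,\qquad\mathsf T=\nabla u\otimes\nabla u-e_u\mathrm{Id}.
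$$

Then $\mathrm{div}\,\mathsf T=(\eta,\nabla u)$ and $\mathrm{tr}\,\mathsf T=-2W_u$. Testing the first relation with $y$, and the equation for $u$ with $u$, gives

$$
\int_{B_R}\mathsf T=R\oint_{\partial B_R}(\mathsf T\hat r)\otimes\hat r+O(\varepsilon^{\beta/2}), \tag{12}
$$

$$
\int_{B_R}e_u=\frac14\int_{B_R}(1-|u|^4)+\frac12\oint_{\partial B_R}(u,\partial_ru)+O(\varepsilon^{\beta/2}). \tag{13}
$$

The trace of the Pohozaev identity (12) implies

$$
2\int_{B_R}W_u\le R\oint_{\partial B_R} e_u+O(\varepsilon^{\beta/2}). \tag{14}
$$

**Counting cores.** We follow Ref. [9]. Let $Z=\{x\in\Omega:|w|<1/2\}$ and $R_1=\varepsilon^{-\beta/8}$. If $a\in Z$ and $\rho(a)\ge\rho_1/4$, then (10) gives $\int_{B_1}W_u\ge c$. Integrating (14) against $dR/R$ shows that $\int_{B_{R_1}}e_u\ge cL$. By the energy bound, $Z\cap\{\rho\ge\rho_1/4\}$ is therefore covered by $C$ discs of radius $C\varepsilon R_1$.

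Some $R\in[CR_1,\varepsilon^{-\beta/4}]$ has $R\oint e_u\le C$. Hence (14) gives

$$
\int_{B_{CR_1}}W_u\le C. \tag{15}
$$

Each point of the set has $\int W\ge c$ within distance $\varepsilon/2$. The set is thus covered by at most $N_*\le C$ discs of radius $\varepsilon$ centred in $Z$.

We can now choose $\rho'\in(\rho_1/2,\rho_1)$ and $c_0\ge c$ so that $Z$ misses the strip $\{|\rho-\rho'|\le c_0\}$. Put $D=\{\rho>\rho'\}\supset K$.

**Vortices outside $D$.** Take a smooth $\tau$ with $\tau(r)=r^2$ near $0$ and $\tau=1$ for $r\ge1/3$. Set $j'=\tau(|w|)\,j/|w|^2$ and $\omega=\mathrm{curl}\,j'$. Then $\omega$ vanishes outside $Z$, and

$$
|\omega|\le C|\nabla w|^2,\qquad|j-j'|\le C\,\big|1-|w|^2\big|\,|\nabla w|. \tag{16}
$$

The integral of $\omega$ over a component of $Z$ that stays away from $\partial\Omega$ is $2\pi$ times the degree of $w$ there.

Let $d=\varepsilon^{1/5}$. By (10), a point of $Z$ with $\rho\ge d/2$ carries potential energy at least $cd^4$ within distance $c\varepsilon d$. So $Z\cap\{\rho\ge d/2\}$ is covered by $CL/d^4$ discs of radius $C\varepsilon d$. Every component of $Z$ that meets $\{\rho\ge d\}$ therefore has diameter at most $C\varepsilon L/d^3\ll d$.

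In each such component that lies outside $D$ and has degree $s_k\ne0$, choose a zero $a_k$. We call these the *far vortices*, and set $\mathcal C_k=\mathcal C_*$ for them. By (16),

$$
\sum_{\rm far}|s_k|\rho(a_k)\le C\int_{Z\cap\{\rho>d/2\}}\rho|\nabla w|^2\le CL. \tag{17}
$$

Their total flow and its gradient are therefore $O(L)$ in $D$.

### C. The flow outside the cores

Write $w=|w|e^{i\Phi}$ away from $Z$.

**Lemma.** *Let $Z\cap D$ be covered by at most $N_*$ disjoint discs $B(b_i,r_i)$ with $r_i\ge\varepsilon$, centres in $Z\cap D$ and degrees $n_i$. Suppose that $\lambda\ge\sqrt L$ and $\lambda r_i\le\varepsilon^{1-\beta/8}$. Put*

$$
j_*=\sum_in_iv_{b_i}+\sum_{\rm far}s_kv_{a_k},\qquad O=D\setminus\bigcup_iB(b_i,\lambda r_i).
$$

*Then $|n_i|\le C$, and for a fixed $\nu\in(0,1)$,*

$$
\int_O\big|\nabla w-ie^{i\Phi}j_*\big|^2+W\le CL(\sqrt L/\lambda)^\nu+C\varepsilon^c. \tag{18}
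$$

*Proof.* The bound on $n_i$ follows from (10) and (16). Let $O'$ be $\{\rho>\rho'-c_0/2\}$ with the discs $B(b_i,\lambda r_i/2)$ removed.

*The modulus.* Near $O'$ we have $\mathrm{div}(\rho|w|^2\nabla\Phi)=(\mathcal A,iw)$, with a coefficient between two positive constants. Meyers' estimate [10] provides $p>2$ such that, with $\nu=1-2/p$,

$$
\|\nabla\Phi\|_{L^p(B_r)}\le Cr^{-\nu}\big(\|\nabla\Phi\|_{L^2(B_{2r})}+r\|\mathcal A\|_{L^2(B_{2r})}\big).
$$

Cover $O'$ by discs of radius $r=\lambda\varepsilon/8$ and sum. Since $\|1-|w|\|_{L^{2/\nu}(O')}\le C(\varepsilon\sqrt L)^\nu$, Hölder's inequality gives

$$
\|(1-|w|)\nabla\Phi\|_{L^2(O')}\le C\sqrt L\,(\sqrt L/\lambda)^\nu. \tag{19}
$$

The modulus satisfies

$$
\mathrm{div}(\rho\nabla|w|)+\varepsilon^{-2}\rho^2(1-|w|^2)|w|=\rho|w||\nabla\Phi|^2+(\mathcal A,e^{i\Phi}).
$$

Multiply by $(1-|w|)$ times the square of a cutoff that equals one on $O$, vanishes outside $O'$ and has gradient $O(1/\lambda\varepsilon)$. Using (19),

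$$
\int_O\big|\nabla|w|\big|^2+W\le C\big[L(\sqrt L/\lambda)^\nu+L/\lambda^2+\varepsilon^\beta\sqrt L\big].
$$

By (19), it remains only to estimate $j-j_*$ in $L^2(O)$.

*The current.* Take a smooth vector field $Y$ supported in $O$ with $\|Y\|_2=1$. Solve $-\mathrm{div}(\rho^{-1}\nabla\chi)=\mathrm{curl}(Y/\rho)$ with $\chi=0$ on $\partial\Omega$. Then $\int|\nabla\chi|^2/\rho\le C$, and the definition of $G$ gives

$$
\int j_*\cdot Y=2\pi\sum_in_i\chi(b_i)+2\pi\sum_{\rm far}s_k\chi(a_k). \tag{20}
$$

The bounds (4) hold on $\{\rho\le\rho'-c_0/2\}$. Interior estimates give $|\nabla\chi|\le C/\lambda r_i$ on $B(b_i,\lambda r_i/2)$.

Since $\Omega$ is simply connected, $Y+\nabla^\perp\chi=\rho\nabla\Theta$ for some $\Theta$. By (4), $\Theta$ is Lipschitz near $\partial\Omega$. It extends to a compactly supported function that is bounded in $H^1(\mathbb R^2)$ and Lipschitz outside $\Omega$. Now

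$$
\int j\cdot Y=\int_\Omega J\cdot\nabla\Theta-\int_\Omega j\cdot\nabla^\perp\chi.
$$

The first term is $O(\varepsilon^c)$, by (9) and the bound $\|\psi\|_{L^4(\mathbb R^2\setminus\Omega)}^2\le C\varepsilon\sqrt L$.

In the second term replace $\chi$ by $\zeta\chi$, where $\zeta$ rises from $0$ at $\rho=d$ to $1$ at $\rho=2d$. By (4), the error is at most $C\int_{0<\rho<2d}|J|\le C\sqrt{dL}$.

Next replace $j$ by $j'$. By (16) and (19), this costs:

- at most $C\sqrt L(\sqrt L/\lambda)^\nu$ on $O'$;
- at most $CL/\lambda$ on the discs $B(b_i,\lambda r_i/2)$;
- at most $C\varepsilon L/d$ on the rest of $\{\rho>d\}$.

Integration by parts leaves $\int\omega\zeta\chi$. Freezing $\chi$ on each $B(b_i,r_i)$ costs $CL/\lambda$. Freezing $\zeta\chi$ on the components of $Z$ outside $D$ costs $C\varepsilon L^2/d^4$. Finally, replacing $\zeta(a_k)$ by one costs $CdL$, by (4) and (17).

What remains is the right side of (20). Taking the supremum over $Y$,

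$$
\|j-j_*\|_{L^2(O)}\le C\sqrt L\,(\sqrt L/\lambda)^\nu+C\varepsilon^c,
$$

which completes the proof. ∎

### D. The charge and energy of a core

Call a circle of radius $\sigma$ *$\delta$-good*, with degree $n$, if

$$
\sigma\oint\big(|\nabla w-ie^{i\Phi}n\nabla\theta|^2+W\big)\le\delta^2\le1,
$$

where $\theta$ is the angle about its centre. For the pure winding $e^{in\theta}$ one has $\mathsf T\hat r=-n^2\hat r/2R^2$. Hence (12) gives, in the disc bounded by a good circle,

$$
\int_{B_R}\mathsf T=-\frac{\pi n^2}{2}\mathrm{Id}+O(\delta+\varepsilon^c). \tag{21}
$$

Thus $\int W_u$ is close to $\pi n^2/2$, and the traceless part of $\int\nabla u\otimes\nabla u$ is small.

**Grouping the zeros.** Let $\lambda=\varepsilon^{-\beta/20(N_*+1)}$, and start from the cover of $Z\cap D$ by discs of radius $r=\varepsilon$. Whenever two centres are closer than $\lambda^2r$, discard one and replace $r$ by $2\lambda^2r$. After at most $N_*$ steps the centres are $\lambda^2r$ apart, and $\lambda^2r\ll\varepsilon^{1-\beta/8}$.

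On the annulus $\lambda r<|x-b_i|<2\lambda r$, Eqs. (3) and (17) give

$$
|j_*-n_i\nabla\theta|\le C(L+1/\lambda^2r).
$$

By the Lemma, this annulus contains an $\varepsilon^c$-good circle. Since $b_i\in Z$, Eq. (21) excludes $n_i=0$. So each disc contains a zero of $w$.

Move the centre to that zero and double $r$; the preceding estimates remain valid. These zeros, with their degrees, are the remaining vortices $(a_k,s_k)$. This proves (i).

**Unit charges.** We use a quantitative form of Mironescu's uniqueness argument [11]. Let $|s_k|=1$, take core variables about the zero $a_k$, and let $R$ be the radius of the good circle. The quotient $v=u/f$ satisfies

$$
\Delta v+2\frac{f'}{f}v_r+\frac{v}{r^2}+f^2(1-|v|^2)v=\frac\eta f,
$$

where $r=|y|$ in this paragraph. Define

$$
Q(r)=\int_0^{2\pi}\Big[\frac{r^2|v_r|^2-|v_\theta|^2+|v|^2}{2}-\frac{r^2f^2(1-|v|^2)^2}{4}\Big]d\theta .
$$

Multiplying the equation by $r^2v_r$ yields

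$$
Q'+\int_0^{2\pi}\Big[2r^2\frac{f'}{f}|v_r|^2+\frac{(r^2f^2)'}{4}(1-|v|^2)^2\Big]d\theta=\int_0^{2\pi}\frac{r^2(\eta,v_r)}{f}\,d\theta .
$$

Because $u(0)=0$, the function $v$ tends to a combination of $e^{\pm i\theta}$ as $r\to0$. Hence $Q(0^+)=0$. On the good circle, $Q(R)\ge-\varepsilon^c$.

Apply Young's inequality to the right side, using $r/ff'\le C(1+r^4)$ and $(r^2f^2)'\ge2rf^2$. Integration in $r$ gives

$$
\int_{B_R}(|u|^2-f^2)^2\le\int_{B_R}f^2(1-|v|^2)^2\le C\big(\varepsilon^c+R^4\|\eta\|_{L^2(B_R)}^2\big)\le C\varepsilon^c. \tag{22}
$$

With (10), this confines the part of $Z$ belonging to $a_k$ to a disc of radius $C\varepsilon$.

**The core constants.** Apply the Lemma again, with radii $r_k=C\varepsilon$ for unit charges and $r_k=r$ for the others. Use $\lambda'=\varepsilon^{-\beta'}\le\lambda$ in place of $\lambda$, where $\beta'>0$ is small compared with the exponent in (22). We obtain $\varepsilon^c$-good circles of radii $\sigma_k\in[\lambda'r_k,2\lambda'r_k]$. The right side of (18) is $O(\varepsilon^c)$ outside them.

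With $R_k=\sigma_k\sqrt{\rho(a_k)}/\varepsilon$, define $\mathcal C_k$ by

$$
\int_{B_{R_k}}e_u=\pi s_k^2(\log R_k+\mathcal C_k). \tag{23}
$$

For a unit charge, apply (13) both to $u$ and to $fe^{i\theta}$. The boundary terms are $O(\varepsilon^c)$. The volume terms depend only on the modulus, so by (22) they differ by $O(R_k\varepsilon^c)$, and $R_k\le C\lambda'$. Therefore $\mathcal C_k=\mathcal C_*+O(\varepsilon^c)$.

**Higher charges.** Let $|s_k|\ge2$. Cover $Z\cap D$ by disjoint discs of radius $C\varepsilon$, and consider the centres $b_i$ and degrees $n_i$ that belong to $a_k$. Apply the Lemma with $\lambda=L^{3/4}$.

The excluded discs carry energy $O(L^{3/4})$. This follows from (13) and (15), on a comparable circle chosen so that $R\oint e_u\le CL$. In the rest of $B(a_k,\sigma_k)$ the energy is

$$
\frac12\int\Big|\sum_in_i\nabla\theta_i\Big|^2+O(L^{1-\nu/8}), \tag{24}
$$

where $\theta_i$ is the angle about $b_i$.

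Fix $A>2/\nu$. Call a length $\ell\in[\varepsilon L^{A+1},\sigma_k]$ regular if no distance between two of the $b_i$ lies in $[\ell L^{-A},\ell L^A]$. The other lengths in $[\varepsilon,\sigma_k]$ have $\int d\ell/\ell=O(\log L)$.

At a regular length, the $b_i$ form groups of diameter at most $\ell L^{-A}$ that are at least $\ell L^A$ apart. The Lemma with $\lambda=L^A$ gives an $o(1)$-good circle around each group, with radius between $\ell$ and $2\ell$. It also gives $\int W=o(1)$ over the part of $B(a_k,\sigma_k)$ outside these circles. By (21), the squares of the group charges add up to $s_k^2+o(1)$. Being integers, they add up to exactly $s_k^2$.

Evaluate (24) in shells at distance $\ell$ from the set $\{b_i\}$. A regular shell contributes $[\pi s_k^2+O(L^{-A})]\,d\ell/\ell$, and any other shell at most $C\,d\ell/\ell$. The integral is thus $\pi s_k^2\log(\sigma_k/\varepsilon)+O(\log L)$, and $\mathcal C_k=O(L^{1-\nu/8})$. This proves (ii), after replacing $\mathcal C_k$ by $\mathcal C_*$ for unit charges, which changes (7) by $O(\varepsilon^c)$.

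### E. The force on the vortices

Normalise $\|\varphi\|_{C^3}=1$ and put $X=\rho^{-1}\nabla^\perp\varphi$, so that $\mathrm{div}(\rho X)=0$. We have $\Gamma_\varphi=-(2\pi)^{-1}\int\rho X\cdot j$ and $\partial_tj=\nabla(iw,\partial_tw)+2(i\partial_tw,\nabla w)$. Substituting (11) and integrating by parts gives the exact identity

$$
\pi\frac{d\Gamma_\varphi}{dt}=S-\gamma\int\rho\,(\partial_tw,X\cdot\nabla w)+\frac12\int(\sqrt\rho\,\Delta\sqrt\rho)\,X\cdot\nabla(|w|^2-1), \tag{25}
$$

$$
S=\int-\rho\,DX:\nabla w\otimes\nabla w+\rho\,(X\cdot\nabla\rho)\,W .
$$

At all times, $|S|\le CL$. The other two terms are $O(\gamma N\sqrt L)$ and, after one integration by parts, $O(\varepsilon\sqrt L)$. Since $|I\setminus T|\le C\varepsilon^\beta$, Eqs. (2) and (6) prove the last assertion of the Theorem.

Now let $t\in T$. The first term of (7) is $O(\varepsilon^c)$, by (16) and the concentration of $\omega$ near the $a_k$. By (9), $\pi\,d\Gamma_\varphi/dt=S+O(\varepsilon^c)$. It remains to evaluate $S$.

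**Inside the cores.** Since $\mathrm{div}X=-X\cdot\nabla\log\rho$, the integrand of $S$ equals

$$
-\rho\,(DX)^\circ:\nabla w\otimes\nabla w+(X\cdot\nabla\rho)\big(\tfrac12|\nabla w|^2+\rho W\big),
$$

where $\circ$ denotes the traceless part. Freeze the coefficients at $a_k$ and use (21) and (23). The disc $B(a_k,\sigma_k)$ contributes

$$
\pi s_k^2\,(X\cdot\nabla\rho)(a_k)\,(\log R_k+\mathcal C_k)+O(\varepsilon^c). \tag{26}
$$

**Outside the cores.** By (18), the contribution is $-\int\rho\,DX:j_*\otimes j_*+O(\varepsilon^c)$, with $j_*=\sum s_kv_{a_k}$. Expand this quadratic form.

In a term that involves two different vortices we may restore all the excluded discs to the domain of integration. In the self-term of $a_k$ we may restore all discs but its own. The total error is $O(\varepsilon^c)$, because $|v_a|\le C/|x-a|$ and the radii are smaller than the separations by a power of $\varepsilon$.

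If $\mathrm{curl}\,v=\mathrm{div}(\rho v)=0$ outside some discs, then

$$
-\int\rho\,DX:v\otimes v=\sum_{\rm discs}\oint\rho\Big[(X\cdot v)(v\cdot\hat r)-\tfrac12(X\cdot\hat r)|v|^2\Big]. \tag{27}
$$

Indeed, $\rho\,DX:v\otimes v=\mathrm{div}[\rho(X\cdot v)v-\tfrac12\rho X|v|^2]$.

On a circle of radius $\sigma$, the cross term in (27) between $\hat\theta/\sigma$ and a constant vector $\mathbf u$ is $2\pi\rho X\cdot\mathbf u^\perp+O(\sigma|\mathbf u|)$. Shrinking the circles, the pair $\{k,l\}$ therefore contributes exactly

$$
2\pi s_ks_l\,\big[X(a_k)\cdot\nabla_k+X(a_l)\cdot\nabla_l\big]G(a_k,a_l). \tag{28}
$$

For a self-term, Eq. (3) gives, on $|x-a|=\sigma$,

$$
v_a=\Big(\frac1\sigma-\frac{\hat r\cdot\nabla\log\rho}{2}\Big)\hat\theta-\mathbf p^\perp+O(\sigma^{1/2}),
$$

$$
\mathbf p=\nabla_xh(a,a)+\tfrac12\big[\log(1/\sigma)+h(a,a)\big]\nabla\log\rho,
$$

with $\nabla\log\rho$ evaluated at $a$. The term of order $\sigma^{-2}$ in (27) vanishes, because $\oint\rho X\cdot\hat r=0$. The rest equals

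$$
\frac\pi2X\cdot\nabla\rho+2\pi\rho\,X\cdot\mathbf p+O(\sigma^{1/2}).
$$

Multiply by $s_k^2$ and add (26). The radius $\sigma_k$ cancels. Since $\nabla_a[h(a,a)]=2\nabla_xh(a,a)$, the result is

$$
\pi s_k^2\,X(a_k)\cdot\nabla_k\Big\{\rho(a_k)\Big[\log\frac{\sqrt{\rho(a_k)}}{\varepsilon}+\mathcal C_k+h(a_k,a_k)\Big]\Big\}+O(\varepsilon^c).
$$

Together with (28), this gives $S=\pi\sum_kX(a_k)\cdot\nabla_kH+O(\varepsilon^c)$. Equation (7) follows, and the Theorem is proved. ∎

## IV. Vortices with one or more circulation quanta

### A. An isolated vortex

Suppose that at a time in $T$ the vortex $a_k$ lies a fixed distance inside $K$ and a fixed distance from the others. Choose $\varphi$ equal to a coordinate near $a_k$ and zero near the other vortices. Then $\Gamma_\varphi/s_k$ is that coordinate of the vortex centre, and (7) gives its velocity:

$$
\dot a_k=2\sum_{l\ne k}s_lv_{a_l}(a_k)-s_k\Big\{\Big[\log\frac{\sqrt\rho}{\varepsilon}+\mathcal C_k+\frac12+\bar h\Big]\nabla^\perp\log\rho+\nabla^\perp\bar h\Big\}+O(\varepsilon^\alpha). \tag{29}
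$$

Here $\bar h(a)=h(a,a)$, and the braces are evaluated at $a_k$. For a unit charge, every coefficient is determined by the trap and the universal number $\mathcal C_*$. The function $\bar h$ takes the place of the fitted self-image of Ref. [1].

In our units, the density-gradient velocity of Ref. [1], evaluated on the Thomas–Fermi profile, is $\mp\nabla^\perp\log\rho$ for $s_k=\pm1$. The remaining self-induced velocity in (29) is larger by a factor of order $L$ wherever $\nabla\rho\neq0$. This accounts for the dominance of the phase-gradient term observed there.

### B. A tight cluster

Consider a cluster $\mathcal K$ of total charge $s\ne0$ and diameter at most $1/L$, isolated in the same way. Let $\bar a$ be its centre of vorticity, and take $\varphi$ linear across it. By (3), the terms of size $|a_k-a_l|^{-1}$ cancel in pairs up to $O(1)$. Equation (7) becomes

$$
\dot{\bar a}=2\sum_{l\notin\mathcal K}s_lv_{a_l}(\bar a)-\frac1s\Big[\sum_{k\in\mathcal K}s_k^2(L+\mathcal C_k)+\sum_{k\ne l\in\mathcal K}s_ks_l\log\frac1{|a_k-a_l|}\Big]\nabla^\perp\log\rho+O(1). \tag{30}
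$$

To logarithmic accuracy, an intact core of charge $s>0$ drifts $s$ times as fast as a unit vortex. If it has split into unit vortices whose separations are of physical size $\ell$, the factor is

$$
1+(s-1)\frac{\log(R_0/\ell)}{\log(R_0/\xi)}.
$$

Reference [1] followed a charge-two vortex with $R_0=128\xi$ until $\ell=8\xi$. It found a factor of about $1.6$, and a speed that fell as the pair separated. Our expression decreases with $\ell$ and equals $1.57$ at $\ell=8\xi$. Terms of order one are not small at $L\approx4.9$, so this is only a consistency check.

### C. The local formula for a multiple zero

The discrepancy noted in Ref. [1] can be removed exactly. Let $\psi$ be a smooth solution of $i\partial_t\psi=-\Delta\psi+\mathcal U\psi$, with any smooth complex $\mathcal U$. Suppose that $\psi(\cdot,0)=z^sB$ near the origin, where $z=x_1+ix_2$ and $B=\tilde\rho e^{i\tilde\phi}$ is smooth and nonzero.

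The identity $\Delta(z^nB)=4nz^{n-1}\partial_{\bar z}B+z^n\Delta B$ gives, by induction on $k\le s$,

$$
\partial_t^k\psi(\cdot,0)=\frac{s!}{(s-k)!}(4i)^kz^{s-k}\partial_{\bar z}^kB+z^{s-k+1}\times(\text{a smooth function}).
$$

Taylor's theorem then yields, locally uniformly in the complex velocity $v$,

$$
\lim_{t\to0}t^{-s}\psi(tv,t)=\sum_{k=0}^s\binom sk(4i)^k\,\partial_{\bar z}^kB(0)\,v^{s-k}. \tag{31}
$$

By invariance of the degree, the zero breaks into fragments whose initial velocities are the roots of this polynomial. Their mean is $-4i\,\partial_{\bar z}\log B$, or in vector form $2\nabla\tilde\phi-2\nabla^\perp\log\tilde\rho$.

Since $\hbar/m=2$ in our units, this is the formula of Ref. [1] with no factor of $s$. That factor arises if the expansion is stopped at first order in time, which keeps only the terms $k\le1$ of (31). All $s+1$ terms are of the same order.

## V. Comparison with results in the literature

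### A. Point-vortex models

The Green-function form of the Hamiltonian is not new. Ruban [12] obtained it from anelastic hydrodynamics, with a constant logarithmic cutoff in the self-energy. Rubinstein and Pismen [13] and Anglin [14] treated the core in a nonuniform fluid by matched asymptotics. The present contribution is a proof that this dynamics follows from the GPE, with the full self-energy, an error bound and an explicit condition of validity.

### B. Rigorous results without damping

For a uniform background, the point-vortex law was proved in Refs. [15, 16], and Ref. [17] constructs solutions with higher-order corrections. Kurzke, Marzuola and Spirn [18] included density variations of relative size $1/L$. For variations of order one, Jerrard and Smets [5] obtained the term of order $L$ in (29), with a relative error of order $\log L/L$.

These works treat separated unit vortices and specially prepared data. Our starting identity (25) is a form of the one used in Ref. [5]. We evaluate it using (6) instead of a bound on the excess energy.

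### C. Rigorous results with damping

References [19, 20] treat a uniform background with $\gamma$ of order $1/L$, and Ref. [21] allows excess energy in that regime. Serfaty and Tice [22] include pinning at leading order, for well-prepared data and until the first collision.

For the Ginzburg–Landau heat flow, Bethuel, Orlandi and Smets [23] and Serfaty [24] analysed collisions. The idea that dissipation makes the cores almost stationary at most times comes from that work. The quantisation of potential energy in (21) goes back to Ref. [25], and the weak form of point-vortex dynamics to Ref. [26].

The Corollary uses damping so small that friction disappears from the law. To our knowledge, it is the first result to give Hamiltonian point-vortex dynamics in a trap for unprepared data, through collisions and beyond logarithmic accuracy.

## VI. Discussion

We have shown that a quantitatively accurate point-vortex law exists for traps of general shape in the Thomas–Fermi regime. Its input is one Green function, which depends only on the trap. Compressibility, identified in Ref. [1] as the obstacle, matters only when the mean-square condition (6) fails. Any damping $\varepsilon^\kappa$ with $0<\kappa<2$ prevents that failure.

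The result has several limits.

- For $\gamma=0$, condition (6) is a hypothesis on the solution. We do not claim it for undamped phase-imprinted states, and the Theorem does not imply the result of Ref. [5].
- Equation (7) determines the velocity of the vorticity that is present. It does not predict when pairs are created or cores split, and it does not select a unique continuation after such events.
- For cores with $|s_k|\ge2$, the self-induced velocity is determined only to logarithmic accuracy.
- The exponent $\alpha$ produced by the proof is small and has not been optimised.
- A multiply connected cloud would need extra variables for its persistent currents.
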